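# GAUSSIAN FINAL SIZE FOR REED–FROST EPIDEMICS UPON GENERAL CONTACT NETWORKS

Claude

*Autonomous unpublished manuscript*

We prove that the size of a major Reed–Frost epidemic is asymptotically Gaussian on every sequence of finite, connected, vertex-transitive graphs of bounded degree, throughout the supercritical regime. The main step is that the second largest cluster of the associated bond percolation has $O(\log^2 n)$ vertices, where $n$ is the population size. This order is best possible. The central limit theorem persists when the degree grows like a small power of $n$. For networks with no symmetry, we show that a threshold theorem implies a central limit theorem, provided that the network has no bottlenecks.

**1. Introduction.** In a Reed–Frost epidemic upon a network, each infective infects each susceptible neighbour independently and is then removed. The individuals ultimately infected form a cluster of bond percolation. Above threshold, one expects an outbreak to be either minor or major, and the size of a major outbreak to be approximately Gaussian.

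This has been established one class of networks at a time. Homogeneous mixing is treated in [22], multitype populations in [3] and households in [4]. Neal [18] obtained a theorem for multitype randomized Reed–Frost epidemics and applied it to extensions of the Bernoulli random graph. Later work covers the configuration model [2, 6] and random graphs with general type spaces [17]. In all of these models the global contacts are of mean-field type. For fixed sparse networks, the classical results concern boxes in $\mathbb Z^d$ and use Euclidean geometry; see [19].

Our aim is a central limit theorem which needs neither kind of structure. The main result, Theorem 5.5, concerns any network in which all individuals have equivalent positions, that is, any finite connected vertex-transitive graph. Suppose that the mean number of contacts is bounded, that the degree $d$ is at most a small power of $n$, and that major outbreaks remain possible when the contact rate is slightly reduced. Then with high probability every cluster but one has fewer than $d^C\log^2 n$ vertices, and the size of a major outbreak is asymptotically Gaussian. Nothing is assumed about growth, expansion, girth or diameter. Theorem 4.3 removes the symmetry altogether and allows an arbitrary contact rate for each pair of individuals. Its hypotheses are the usual dichotomy between minor and major outbreaks, and a lower bound on the rate of contact leaving any large group.

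The closest result for finite transitive graphs is due to Easo and Hutchcroft [12], who showed that the second largest supercritical cluster has size $o(n)$, outside an explicit family of dense graphs. Logarithmic bounds are known for regular graphs of growing degree under expansion assumptions [10]. To our knowledge, neither a polylogarithmic bound nor a central limit theorem was known for general transitive graphs, even of bounded degree.

Our method builds on the proof by Diskin, Easo, Radhakrishnan, Sudakov and Tassion [9] of supercritical sharpness on a fixed *infinite* transitive graph. From [9] we take the idea of repeatedly exploring clusters from points midway between two sets, and gluing these clusters by sprinkling. We also take Lemma 3.1, which goes back to Hutchcroft [15]. The exploration in [9] starts from fully open balls, whose cost is exponential in their size, and it uses the connection to infinity. We replace the balls by a rejection scheme whose failures are not observed. Its cost is polynomial, and it applies to arbitrary contact rates. Finite graphs which are almost one-dimensional need a further argument.

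Section 2 sets up the model. Section 3 shows that two clusters are unlikely to remain distinct unless a small cut separates them. The central limit theorem for general networks follows in Section 4. Transitive graphs are treated in Section 5, and examples in Section 6. Infectious periods are constant throughout, so the random infectivities of [18] are not covered.

**2. The epidemic and its random graph.** Let $V$ be a population of size $n$, with contact rates $J_{xy}=J_{yx}\ge0$ and $J_{xx}=0$. We consider sequences of such networks with $n\to\infty$, and assume that for a fixed $D\ge1$,

$$\sum_{y}J_{xy}\le D\qquad(x\in V).\tag{2.1}$$

In the random graph *at level* $\beta\le 1$, each pair $e$ is open with probability $p_e=1-e^{-\beta J_e}$, independently. Its law is $\mathbb P_\beta$. The cluster of $x$ is $\mathcal C_x$, a largest cluster is $\mathcal C_{\max}$, and $\leftrightarrow$ denotes connection by an open path. Levels add when independent graphs are superposed.

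In the epidemic, an infective $x$ contacts $y$ with probability $1-e^{-J_{xy}}$. At most one of the two possible contacts within a pair is ever used. Hence the final size $T$ of the epidemic started by $o$, counting $o$, is distributed as $|\mathcal C_o|$ under $\mathbb P_1$.

For disjoint sets $A,B$, let $J(A,B)=\sum_{x\in A,y\in B}J_{xy}$, and put

$$\lambda(A,B)=\min_{B\subset S\subset V\setminus A}J(S,V\setminus S),\qquad \Phi(k)=\min_{k\le|S|\le n-k}J(S,V\setminus S).$$

Thus $\lambda(A,B)\ge\Phi(k)$ whenever $|A|,|B|\ge k$. The letters $c,C$ denote positive constants, which may change from line to line and depend only on parameters declared to be fixed.

Given an integer $K=K_n$, let $F$ be the number of $x$ with $|\mathcal C_x|\ge K$. Let $\mu$ and $\sigma^2$ be its mean and variance under $\mathbb P_1$. We call the sequence of epidemics *Gaussian at scale* $K$ if the following hold under $\mathbb P_1$.

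(G1) With probability tending to 1, exactly one cluster has $K$ or more vertices.

(G2) We have $\mu\ge cn$, $\sigma^2\ge cn$ and $(|\mathcal C_{\max}|-\mu)/\sigma\xrightarrow{D}N(0,1)$.

(G3) For any choice of initial infective, the law of $(T-\mu)/\sigma$ given $T\ge K$ converges to $N(0,1)$.

Let $\nabla_ef$ be the value of $f$ with $e$ open minus its value with $e$ closed. The Efron–Stein inequality states that

$$\operatorname{var}(f)\le\sum_ep_e(1-p_e)\,\mathbb E[(\nabla_ef)^2].\tag{2.2}$$

LEMMA 2.1. *Fix $\alpha,\xi\in(0,1)$.*

(i) *If $\min_x\mathbb P_\beta(|\mathcal C_x|\ge\alpha n)\ge\alpha$ and $K=o(\sqrt n)$, then $\mathbb P_\beta(F>0)\to1$.*

(ii) *There is $k_0=k_0(\alpha,\xi)$ such that, for any network and level $\beta$, some set $W$ with $|W|\le k_0$ meets all clusters of size at least $\alpha n$ with probability at least $1-\xi$.*

PROOF. (i) The mean of $F$ is at least $\alpha n$ for large $n$. Since $0\le\nabla_eF\le2K$, its variance is at most $2DK^2n$. Apply Chebyshev's inequality.

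(ii) There are at most $1/\alpha$ such clusters, and $k_0$ independent uniform vertices miss a given one with probability at most $(1-\alpha)^{k_0}$. Average over these vertices. $\square$

**3. Separation of clusters.** Fix $\varepsilon,\delta\in(0,1)$ and $k_0$, and put

$$a=\varepsilon\delta/2,\qquad\eta=(a^2/4)^{1/\varepsilon}.$$

We say that *Condition* A holds at level $b\in[\varepsilon,1-5\varepsilon]$, with integer $r\ge1$, if there is a set $W$ with $|W|\le k_0$ such that

$$\mathbb P_b(x\leftrightarrow W)\ge\delta,\qquad\mathbb P_b(|\mathcal C_x|\ge r,\ x\nleftrightarrow W)\le\eta\qquad(x\in V).\tag{3.1}$$

The constants in this section do not depend on $b$ or $r$. The first lemma, taken from [9, 15], does not require Condition A.

LEMMA 3.1. *Let $\omega'$ be a random graph with independent edges, and let $\omega''$ be an independent graph at level $\varepsilon$. Let $\mathcal C_x$ be the cluster of $x$ in $\omega'\cup\omega''$. Fix $B\subset V$. For $A$ disjoint from $B$, let $X_A\supset B$ be the set of vertices joined to $B$ by $\omega'$-paths avoiding $A$. Then for $u>0$,*

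$$\sum_{A:\,A\cap B=\varnothing}\mathbb P(\mathcal C_x=A)\,\mathbb P(J(A,X_A)\ge u)\le e^{-\varepsilon u}.$$

PROOF. The event $\{\mathcal C_x=A\}$ depends only on pairs meeting $A$. It is therefore independent of $X_A$, and on it $X_A=X_\varnothing$. So the sum is the probability that $\mathcal C_x\cap B=\varnothing$ and $J(\mathcal C_x,X_\varnothing)\ge u$.

Condition on $\omega'$, and on $\omega''$ inside $V\setminus X_\varnothing$. We may suppose that $x\notin X_\varnothing$. The cluster $\mathcal C'$ of $x$ within $V\setminus X_\varnothing$ is now determined. The event requires that $J(\mathcal C',X_\varnothing)\ge u$ and that no $\omega''$-edge joins $\mathcal C'$ to $X_\varnothing$. Its conditional probability is at most $e^{-\varepsilon u}$. $\square$

LEMMA 3.2. *Assume Condition* A. *Let $A,B$ be disjoint nonempty sets with $\lambda=\lambda(A,B)\ge Cr^2$. Let $\omega'$ have level $1-b-\varepsilon$ on pairs meeting $B$, and level $1-\varepsilon$ elsewhere. Then*

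$$\mathbb P\big(J(A,X_A)\ge c\lambda/r^2\big)\ge1/2.$$

PROOF. Put

$$\kappa=\frac1r\min\{\varepsilon e^{-D},a^2/4\},\qquad m=\Big\lfloor\frac{\kappa\lambda}{2rD}\Big\rfloor.$$

Taking $C$ large ensures that $m\ge c\lambda/r^2$ and that $m$ exceeds any required constant.

*Step 1: links.* We give pairs $e$ three kinds of independent links.

- Each pair disjoint from $A\cup B\cup W$ has a *primary* link, open with probability $(1-e^{-bJ_e})/(1-\kappa)$.
- Each pair has a *reserve* link, open with probability $(1-e^{-\varepsilon J_e})/(1-\kappa)$.
- Each pair has $m$ *bridges*. The $i$th is open if an exponential variable $\tau_{e,i}$ of rate $J_e$ is at most $\varepsilon/m$.

If $\beta+\varepsilon\le1$, then $e^{-\beta J_e}-e^{-(\beta+\varepsilon)J_e}\ge\varepsilon e^{-D}J_e\ge\kappa(1-e^{-(\beta+\varepsilon)J_e})$. Hence the three kinds of link are dominated by graphs at levels $b+\varepsilon$, $2\varepsilon$ and $\varepsilon$, respectively. Together they are dominated by $\omega'$. It therefore suffices to prove the lemma with $X_A$ replaced by the set $X^*$ of vertices joined to $B$ by open links avoiding $A$.

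Let $\mathbb Q^+$ be the law of the primary and reserve links. Let $\mathbb Q$ be the law obtained by closing each open link independently with probability $\kappa$. Under $\mathbb Q$, primary links have level $b$ and reserve links have level $\varepsilon$.

*Step 2: the state of the exploration.* We explore in $m$ rounds, maintaining an explored set $E$, initially $A\cup B\cup W$. Put $U=V\setminus E$. Primary links inside $U$, and reserve links with an end in $U$, are called *free*. Free links will not have been revealed.

The links revealed to be open divide $E\setminus A$ into components. Let $X$ be the union of the components meeting $B$, and let $Z=E\setminus X$. A component outside $X$ is a *stray* if no revealed open link joins it to $A$. Define

$$\Psi=\#\{\text{revealed open links between }X\text{ and }A\}-\#\{\text{strays}\}.$$

Initially $\Psi\ge-k_0$.

For $x\in U$, let $Y_x$ be the cluster of $x$ formed by open primary links inside $U$. For $E'\subset E$, write $x\to E'$ if an open reserve link joins $Y_x$ to $E'$. For $x\in E$, let $Y_x=\varnothing$, and let $x\to E'$ mean that $x\in E'$. Define the increasing event

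$$H_x=\{|Y_x|\ge r\}\cup\{x\to E\}.$$

Let $x\in U$. Since $W\subset E$, (3.1) gives

$$\mathbb E_{\mathbb Q}[1-e^{-bJ(Y_x,E)}]\ge\delta,\qquad\mathbb E_{\mathbb Q}[1_{\{|Y_x|\ge r\}}e^{-bJ(Y_x,E)}]\le\eta.$$

Apply $1-e^{-\varepsilon u}\ge\varepsilon(1-e^{-bu})$ to the first bound, and Jensen's inequality with exponent $\varepsilon/b\in[\varepsilon,1]$ to the second. We obtain

$$\mathbb Q(x\to E)\ge2a,\qquad\mathbb Q(H_x)-\mathbb Q(x\to E)\le\eta^{\varepsilon}=a^2/4.\tag{3.2}$$

When $H_x$ occurs, it is certified by at most $r$ open links. Thus

$$\mathbb Q^+(H_x)-\mathbb Q(H_x)\le r\kappa\le a^2/4.\tag{3.3}$$

Both displays hold trivially for $x\in E$.

*Step 3: round $i$.* Let $S=\{x:\mathbb Q(x\to X)\ge a\}$ and $\Lambda=J(S,V\setminus S)$. Since $B\subset S\subset V\setminus A$, we have $\Lambda\ge\lambda$. By (3.2), $\mathbb Q(y\to Z)\ge a$ for every $y\notin S$.

Among the pairs $(x,y)$ with $x\in S$ and $y\notin S$, take the one minimizing $\tau_{xy,i}$. Call it *selected* if this minimum is at most $(\log2)/\Lambda$. A given pair is selected with probability $J_{xy}/(2\Lambda)$, independently of all links other than the $i$th bridges. The $i$th bridge of a selected pair is open, because $(\log 2)/\Lambda\le\varepsilon/m$.

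Suppose that $(x,y)$ is selected and $H_x$ occurs. We then reveal the pair and its bridge, the primary links inside $U$ which meet $Y=Y_x\cup Y_y$, and the reserve links between $Y$ and $E$. We add $Y$ to $E$. In every other case we reveal only that the round is *idle*. In particular, we do not learn whether a pair was selected, or which.

*Step 4: the conditional law.* Given the primary and reserve links, a round is idle with probability

$$h=1-\frac1{2\Lambda}\sum_{x\in S,\,y\notin S}J_{xy}1_{H_x}\in[1/2,1].$$

Opening one link can alter $1_{H_x}$ only if $Y_x$ has fewer than $r$ vertices and contains an end of that link. There are fewer than $2r$ such $x$. So opening a link multiplies $h$ by a factor in $[1-2rD/\lambda,1]$.

In a round which is not idle, the revealed states determine both $Y$ and the occurrence of $H_x$. The likelihood of that round is thus a constant times the indicator of those states. By Bayes' formula, the law of the unrevealed primary and reserve links given the history is $\mathbb Q^+$, weighted by the product of the functions $h$ of the idle rounds. Opening one link multiplies this product by a factor in $[1-\kappa,1]$, by the choice of $m$.

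It follows that a free link with $\mathbb Q^+$-probability $\pi$ has conditional probability in $[(1-\kappa)\pi,\pi]$, given the history and all the other primary and reserve links. Sampling the free links one at a time shows that their conditional law stochastically dominates $\mathbb Q$ and is dominated by $\mathbb Q^+$.

*Step 5: the drift.* Call a round a *gain* if a pair $(x,y)$ is selected with $x\to X$ and $y\to Z$. Call it a *loss* if a pair $(x,y)$ is selected and $H_x$ occurs, but $x\to E$ fails. Some pair is selected with probability $1/2$. By Step 4 and Harris' inequality for $\mathbb Q$, a gain has conditional probability at least $a^2/2$. By Step 4, (3.2) and (3.3), a loss has conditional probability at most

$$\tfrac12\max_x\{\mathbb Q^+(H_x)-\mathbb Q(x\to E)\}\le a^2/4.$$

The set $Y$, if nonempty, is connected by revealed links. Hence a round creates at most one new stray, and can do so only in a loss. Merging components never decreases $\Psi$. In a gain, $Y$ is absorbed into $X$, and a new link joins the enlarged $X$ to $Z$. This link leads to $A$, to a stray, or to a component which has a link to $A$. In each case $\Psi$ increases by at least 1.

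The final value of $\Psi$ is therefore at least the number of gains, minus the number of losses, minus $k_0$. By Azuma's inequality, it is at least $u=a^2m/16$ with probability at least $3/4$. The number $N^*$ of open links between $X^*$ and $A$ is at least $\Psi$. Given the links avoiding $A$, the mean of $N^*$ is at most $3\varepsilon J(A,X^*)\le J(A,X^*)$. By Markov's inequality,

$$\mathbb P(N^*\ge u,\ J(A,X^*)<u/4)\le1/4.$$

Hence $\mathbb P(J(A,X^*)\ge u/4)\ge1/2$. $\square$

Let $\mathbb P^B$ be the law of the graph with level $1-b$ on pairs meeting $B$ and level 1 elsewhere.

THEOREM 3.3. *Assume Condition* A. *For every nonempty $B\subset V$, every $x\in V$ and every $u>0$,*

$$\mathbb P^B\big(x\nleftrightarrow B,\ \lambda(\mathcal C_x,B)\ge u\big)\le Ce^{-cu/r^2}.$$

*The same bound holds under $\mathbb P_1$.*

PROOF. We may suppose that $u\ge Cr^2$. The first assertion then follows from Lemmas 3.1 and 3.2. The second holds because $\mathbb P_1(\mathcal C_x=A)\le\mathbb P^B(\mathcal C_x=A)$ when $A\cap B=\varnothing$. $\square$

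COROLLARY 3.4. *Assume Condition* A, *and form the graph at level 1 by adding an independent graph at level $1-b$ to one at level $b$. With probability at least $1-1/n$, every level-$b$ cluster $B$ and every level-1 cluster $A$ disjoint from it satisfy $\lambda(A,B)<Cr^2\log n$.*

PROOF. Given that the level-$b$ cluster of $y$ is $B$, the level-1 graph has law $\mathbb P^B$ on the pairs not contained in $B$. Apply Theorem 3.3 and sum over $x$ and $y$. $\square$

**4. Central limit theorem for general networks.** Once there is only one large cluster, its size is determined by the small ones. These can be handled by Stein's method, with the vertex-deletion coupling familiar from counts of isolated trees; see [5, 13].

LEMMA 4.1. *Fix $\alpha>0$. If $2\le K=o(n)$ and $\min_x\mathbb P_1(|\mathcal C_x|\ge\alpha n)\ge\alpha$, then $\mu\ge\alpha n$ and $\sigma^2\ge cn$ for large $n$.*

PROOF. The bound on $\mu$ is clear. Project $F$ onto the centred edge indicators and apply the Cauchy–Schwarz inequality. This gives

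$$\sigma^2\ge\sum_ep_e(1-p_e)(\mathbb E\nabla_eF)^2\ge\frac{2e^{-D}}{Dn}\Big(\sum_ep_e\mathbb E\nabla_eF\Big)^2.$$

Let $A_{xy}$ be the event that $y$ lies in a cluster of size at least $K$ after $x$ is deleted. If $A_{xy}$ occurs and all other pairs at $x$ are closed, then $\nabla_{xy}F\ge1$. Therefore

$$\sum_yp_{xy}\mathbb E\nabla_{xy}F\ge e^{-D}\,\mathbb P_1(\text{for some }y,\ xy\text{ is open and }A_{xy}\text{ occurs}).$$

If $|\mathcal C_x|\ge\alpha n$ and there is no such $y$, then $x$ has at least $(\alpha n-1)/K$ open edges. By (2.1), this has probability $o(1)$. So the right-hand side is at least $e^{-D}\alpha/2$, and we sum over $x$. $\square$

LEMMA 4.2. *If in addition $K=o(n^{1/8})$, then* (G1) *implies* (G2) *and* (G3).

PROOF. Let $A$ range over nonempty sets with $|A|<K$, and put $\pi_A=|A|\,\mathbb P_1(A\text{ is a cluster})$. Then $\sum_A\pi_A=n-\mu$ and $\sum_{A\ni v}\pi_A\le K$ for each $v$. Let $F^A$ be the value of $F$ after the vertices of $A$ are deleted, and let $\Delta_A=F-F^A$.

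The event that $A$ is a cluster is independent of $F^A$, and on it $F=F^A$. Thus $\mathbb E[(n-F)g(F)]=\sum_A\pi_A\mathbb E g(F^A)$ for any $g$. Equivalently,

$$\mathbb E[(F-\mu)g(F)]=\sum_A\pi_A\mathbb E[g(F)-g(F-\Delta_A)].$$

In particular, $\Theta=\sum_A\pi_A\Delta_A$ has mean $\sigma^2$. Let $\bar F=(F-\mu)/\sigma$. If $|f'|\le1$ and $|f''|\le2$, Taylor's theorem gives

$$|\mathbb E[f'(\bar F)-\bar Ff(\bar F)]|\le\sigma^{-2}\sqrt{\operatorname{var}(\Theta)}+\sigma^{-3}\sum_A\pi_A\mathbb E[\Delta_A^2].\tag{4.1}$$

By Stein's lemma, the right-hand side bounds the Wasserstein distance from $\bar F$ to $N(0,1)$.

If $N_A$ open edges leave $A$, then $0\le\Delta_A\le K(1+N_A)$. As $N_A$ is a sum of independent indicators with mean at most $DK$, we have $\mathbb E[\Delta_A^2]\le CK^4$.

Next fix $e$ and close it. For each end of $e$, take its cluster if this has fewer than $K$ vertices. Otherwise take a connected subset of $K$ vertices of the cluster, containing that end. If $A$ avoids these at most $2K$ vertices, then $\nabla_eF^A=\nabla_eF$. In all cases $|\nabla_e\Delta_A|\le2K$. Hence $|\nabla_e\Theta|\le4K^3$, and (2.2) gives $\operatorname{var}(\Theta)\le8DK^6n$. By Lemma 4.1, the right-hand side of (4.1) is $O(K^4/\sqrt n)$, so $\bar F\xrightarrow{D}N(0,1)$.

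Finally, for bounded Lipschitz $g$,

$$\begin{aligned}\mathbb E[g(\bar F);|\mathcal C_o|<K]&=\sum_{A\ni o}\mathbb P_1(\mathcal C_o=A)\,\mathbb Eg(\bar F-\Delta_A/\sigma)\\&=\mathbb P_1(|\mathcal C_o|<K)\,\mathbb Eg(\bar F)+O(K^2/\sigma).\end{aligned}$$

Subtract this from $\mathbb Eg(\bar F)$ and divide by $\mathbb P_1(|\mathcal C_o|\ge K)\ge\alpha$. We see that $\bar F$ has the same limit given $|\mathcal C_o|\ge K$. On the event in (G1), $F=|\mathcal C_{\max}|$, and $F=|\mathcal C_o|$ if $|\mathcal C_o|\ge K$. $\square$

THEOREM 4.3. *Fix $b,\alpha\in(0,1)$ and assume* (2.1). *Suppose that there are positive integers $r=r_n$ and $K=K_n=o(n^{1/8})$ such that*

$$\min_x\mathbb P_b(|\mathcal C_x|\ge\alpha n)\ge\alpha,\qquad\max_x\mathbb P_b(r\le|\mathcal C_x|<\alpha n)\to0,\tag{4.2}$$

$$\Phi(K)/(r^2\log n)\to\infty.\tag{4.3}$$

*Then the epidemics are Gaussian at scale $K$.*

PROOF. Take $\varepsilon=\min\{b,(1-b)/5\}$ and $\delta=\alpha/2$. Choose $W$ by Lemma 2.1(ii), with $\xi=\min\{\alpha,\eta\}/2$. By (4.2), Condition A holds for large $n$.

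By Lemma 2.1(i), with probability tending to 1 there is a level-$b$ cluster $B$ with $|B|\ge K$. A level-1 cluster $A$ of size at least $K$ which missed $B$ would have $\lambda(A,B)\ge\Phi(K)$. Corollary 3.4 and (4.3) exclude this. So (G1) holds. Since $\Phi(K)\le DK$ forces $K\to\infty$, Lemma 4.2 applies. $\square$

**5. Vertex-transitive networks.** Let $G$ be a connected vertex-transitive graph with $n$ vertices and degree $d\ge2$. Let $J_{xy}=J$ on the edges of $G$ and $J_{xy}=0$ otherwise, with $dJ\le D$. As in [12], the sequence is *supercritical* if for some fixed $\beta_0,\alpha\in(0,1)$ and all large $n$,

$$\mathbb P_{\beta_0}(|\mathcal C_o|\ge\alpha n)\ge\alpha.\tag{5.1}$$

We may suppose that $\beta_0\ge1/2$, and we put $\varepsilon=(1-\beta_0)/7$ and $\delta=\alpha/2$. Comparison with a branching process shows that $J\ge1/(2d)$ for large $n$.

We use Talagrand's inequality ([20], Theorem 1.5) in the following form. If edges are open independently with probability $q$, then for an absolute constant $C$,

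$$\operatorname{var}(g)\le Cq\log\frac2{q(1-q)}\sum_e\frac{\|\nabla_eg\|_2^2}{1+\log(\|\nabla_eg\|_2/\|\nabla_eg\|_1)}.\tag{5.2}$$

LEMMA 5.1. *Under* (5.1), *Condition* A *holds at some level $b\in[\beta_0+\varepsilon,1-5\varepsilon]$, with $k_0\le C$ and $r\le d^C$.*

PROOF. Let $f_x$ be the indicator of $|\mathcal C_x|\ge\alpha n$. Choose $\beta_1\in[\beta_0,\beta_0+\varepsilon]$ at which $\beta\mapsto\mathbb E_\beta f_o$ has derivative at most $1/\varepsilon$. We work at level $\beta_1$, with $q=1-e^{-\beta_1J}\in[1/(8d),1-e^{-D}]$. Put $I=\sum_e\mathbb E\nabla_ef_o$, the sum being over edges of $G$. By Russo's formula the derivative is $J(1-q)I$. Hence $qI\le e^D/\varepsilon$ and $I\le Cd$.

The sum $\sum_x\mathbb E\nabla_ef_x$ is constant on the orbit of $e$, and every orbit has at least $n/2$ edges. So this sum is at most $2I$. For $A\subset V$, let $g=|A|^{-1}\sum_{x\in A}f_x$ and $u_e=\mathbb E\nabla_eg$. Then $\sum_eu_e=I$ and $u_e\le2I/|A|$.

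Since $0\le\nabla_eg\le1$, we have $u_e\le\|\nabla_eg\|_2\le\sqrt{u_e}$. The function $z^2/(1+\log(z/u_e))$ increases for $z\ge u_e$. Thus (5.2) gives, for $|A|>2I$,

$$\operatorname{var}(g)\le\frac{C\log d}{\log(|A|/2I)}.$$

Fix $\xi\le\alpha/2$ with $2(4\xi)^\varepsilon\le\eta$. As $\mathbb Eg\ge\alpha$, Chebyshev's inequality yields $r\le d^C$ such that $\mathbb P_{\beta_1}(g=0)\le\xi$ whenever $|A|\ge r$. Choose $W$ by Lemma 2.1(ii) at level $\beta_1$. Then $\mathbb P_{\beta_1}(x\leftrightarrow W)\ge\delta$ for all $x$, and $\mathbb P_{\beta_1}(A\nleftrightarrow W)\le2\xi$ whenever $|A|\ge r$.

Now apply Lemma 3.1 with $B=W$, with $\omega'$ at level $\beta_1$, and with $u=\log(1/4\xi)$. If $|A|\ge r$ and $A\cap W=\varnothing$, then

$$\mathbb E[e^{-\beta_1J(A,X_A)}]=\mathbb P_{\beta_1}(A\nleftrightarrow W)\le2\xi,$$

so $\mathbb P(J(A,X_A)\ge u)\ge1/2$. At level $b=\beta_1+\varepsilon$, it follows that $\mathbb P_b(|\mathcal C_x|\ge r,\ x\nleftrightarrow W)\le2(4\xi)^\varepsilon\le\eta$. $\square$

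We turn to the geometry of $G$. In the next three lemmas all constants are absolute. Let $\mathcal B(x,R)$ be the ball of radius $R$ about $x$, and let $v(R)$ be its size. Let $\partial S$ be the set of vertices outside $S$ with a neighbour in $S$. Put

$$w=n/\operatorname{diam}(G).$$

A theorem of Tessera and Tointon (stated in [21], Section 1) provides absolute constants such that if $v(R)\le cR^2$ for some $R\ge1$, then $v(R')\le C(R'/R)v(R)$ for all $R'\ge R$. We combine it with the argument of Coulhon and Saloff-Coste [7].

LEMMA 5.2. *For $1\le R\le\operatorname{diam}(G)$ and $1\le|S|\le n/2$,*

$$c\min\{R^2,wR\}\le v(R)\le3wR,\qquad|\partial S|\ge c\min\{\sqrt{|S|},w\}.\tag{5.3}$$

*Moreover, for any $S,S'\subset V$,*

$$\#\{(x,y):x\in S\cap S',\ y\notin S,\ \operatorname{dist}(x,y)\le R\}\le Rv(R)\,\#\{z\in\partial S:\operatorname{dist}(z,S')\le R\}.\tag{5.4}$$

PROOF. The lower bound on $v(R)$ is the quoted theorem with $R'=\operatorname{diam}(G)$. For the upper bound, centre disjoint balls at every $(2R+1)$th vertex of a longest geodesic.

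Join each ordered pair at distance at most $R$ by a uniformly chosen geodesic. By transitivity, each vertex occurs as a noninitial vertex of at most $Rv(R)$ of these on average. A geodesic from $S$ to its complement visits $\partial S$, and (5.4) follows.

Take $S'=V$ and the least $R$ with $v(R)\ge2|S|$. Then (5.4) gives $|\partial S|\ge|S|/(2R)$. The lower bound on $v$ gives $R\le C\max\{\sqrt{|S|},|S|/w\}$. $\square$

This inequality is too weak when $w$ is of order $\log n$, as it can be on a supercritical torus with very unequal sides. Such graphs have a rigid structure. Call $G$ *$(s,t)$-ring-like* if $V$ is partitioned into cyclically ordered blocks of size $s$, automorphisms preserve the partition and the cyclic order (up to reversal), and adjacent vertices are at most $t$ blocks apart. An *arc* is a run of consecutive blocks.

The main theorem of DeVos and Mohar [8] is as follows. Suppose that $1\le|A|\le n/2$, that $A\cup\partial A$ is connected, and that $\operatorname{diam}(G)\ge31(k+1)^2$, where $k=|\partial A|$. Then either $|A|\le2k^3+k^2$, or $G$ is $(s,t)$-ring-like with $st\le k/2$, and $A$ lies in an arc which has at most $k^3/2+k^2$ vertices outside $A$.

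LEMMA 5.3. *If $w\le n^{1/6}$ and $n$ is large, then $G$ is $(s,t)$-ring-like with $st\le3w$, and vertices at most $t$ blocks apart are at distance at most $Cw$.*

PROOF. Let $\rho_0=\lceil C_0w^4\rceil$, with $C_0$ large. Since $v(2\rho_0)\le6w\rho_0$, some ball $A$ with radius in $[\rho_0,2\rho_0)$ has $k=|\partial A|\le6w$. We have $\rho_0\le|A|\le Cw^5$. So the theorem of [8] applies, and its second alternative holds.

Call two vertices *close* if they are at most $t$ blocks apart. A run of $2t+1$ blocks has at most $9w$ vertices. The arc containing $A$ therefore includes more than $k^3/2+k^2$ disjoint such runs, and one of them lies inside $A$. By transitivity, the largest distance $h$ between close vertices is at most $4\rho_0$.

We claim that if some close pair is at distance $j\le h$, then some close pair is at distance $j'=\lfloor j/2\rfloor$. Let $f(0),\dots,f(j)\in\mathbb Z$ be the lifted block indices along a geodesic joining the first pair. The geodesic is too short to wind round the ring, so $|f(j)-f(0)|\le t$. The function $g(i)=f(i+j')-f(i)$ has steps of size at most $2t$, and $|g(0)+g(j-j')|\le2t$. Hence $|g(i)|\le t$ for some $i$, which proves the claim.

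By transitivity, a vertex $o$ is thus close to vertices at each of the distances $\lfloor h/2^i\rfloor$. Let $R=\lceil w\rceil$. Those of these vertices at distance more than $2R$ from $o$ have disjoint $R$-balls, each of size at least $cw^2$. All these balls lie within $(R+1)t$ blocks of $o$, a set of at most $Cw^2$ vertices. So their number is bounded, and $h\le Cw$. $\square$

A path *crosses* an arc if it stays in the arc, starts in its first $t$ blocks and ends in its last $t$ blocks. For arcs covering at most half of the ring, such a path visits every run of $t$ blocks in the arc. It also contains a crossing of every subarc of at least $2t$ blocks.

LEMMA 5.4. *In the setting of Lemma 5.3, consider an arc of $\ell t$ blocks, covering at most half of the ring, with $\ell\ge Cw$. If $S$ and $V\setminus S$ each contain a path crossing the arc, then at least $c\ell$ edges join $S$ to $V\setminus S$.*

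PROOF. Take an integer $R\in[w,Cw]$ which bounds the distance between close vertices. Let $\Gamma$ be the set of ends of edges joining $S$ to $V\setminus S$. Divide the arc into $\ell$ runs of $t$ blocks. For $1\le i\le\ell/(20R)$, choose a vertex $z_i$ in run number $20Ri$. The balls $\mathcal B(z_i,9R)$ are disjoint. It suffices to show, for $z=z_i$, that $N=|\Gamma\cap\mathcal B(z,9R)|\ge cR$.

Both paths come within distance $R$ of $z$, and both start at distance more than $2R$ from it. So $S$ and $V\setminus S$ each meet every sphere about $z$ with radius in $[R,2R]$.

By (5.3), there is $c_0\in(0,1]$ such that $|\partial S''|\ge c_0\sqrt{|S''|}$ whenever $|S''|\le v(R)$. Put $\xi=c_0^2/16$. We may suppose that $N<\xi R/9$. For $0\le j\le9R$, let $n_j$ be the number of vertices of $\Gamma$ at distance $j$ from $z$, and let $n_j=0$ for other $j$. By the Hardy–Littlewood maximal inequality on $\mathbb Z$, at most $9N/\xi$ integers $j_0$ violate

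$$\sum_{|j-j_0|\le\rho}n_j\le\xi\rho\qquad\text{for all }\rho\ge1.$$

So this holds for some $j_0\in[R,2R]$.

Take $x\in S$ at distance $j_0$ from $z$, and let $u(\rho)=|S\cap\mathcal B(x,\rho)|$. Each boundary vertex of $S\cap\mathcal B(x,\rho)$ lies in $\Gamma\cap\mathcal B(x,\rho+1)$, or is a vertex of $S$ at distance $\rho+1$ from $x$. Therefore

$$u(\rho+1)\ge u(\rho)+c_0\sqrt{u(\rho)}-\xi(\rho+1)\qquad(0\le\rho<R).$$

Since $u(0)=1$ and $c_0\sqrt\xi=4\xi$, induction gives $u(\rho)\ge\xi(\rho+1)^2$. Thus $S$ has at least $\xi R^2$ vertices in $\mathcal B(z,3R)$, and the same is true of $V\setminus S$.

Apply (5.4) with $S'=\mathcal B(z,3R)$ and radius $6R$. This gives $\xi^2R^4\le6Rv(6R)N\le108R^3N$, as required. $\square$

THEOREM 5.5. *Fix $D\ge1$ and $\beta_0,\alpha\in(0,1)$. There are $C,\gamma>0$ with the following property. Consider any sequence of connected vertex-transitive graphs with $n\to\infty$, degree $d\le n^\gamma$ and contact rate $J\le D/d$, satisfying* (5.1). *Then the epidemics are Gaussian at scale*

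$$K=\lceil d^C\log^2n\rceil.$$

*If $d$ is bounded, then the second largest cluster has $O(\log^2n)$ vertices with probability tending to 1, and $\sigma^2$ is of exact order $n$.*

PROOF. Take $b$ and $r$ from Lemma 5.1, and couple levels $b$ and 1. By Corollary 3.4 and the bound $J\ge1/(2d)$, there is $L$ with $\log n\le L\le d^C\log n$ such that the following holds with probability tending to 1.

$(*)$ Any level-$b$ cluster and any level-1 cluster disjoint from it lie on opposite sides of a cut with fewer than $L$ edges.

We shall show that, with probability tending to 1, at most one level-1 cluster has $CL^2$ or more vertices. We choose the exponent in $K$ so that $K\ge CL^2$. We then choose $\gamma$ so small that $K=o(n^{1/8})$ and $L^2=o(n^{\varepsilon/3})$. Lemmas 2.1(i) and 4.2 will then give (G1)–(G3). Let $C_1$ be a large absolute constant.

*Case 1: $w\ge C_1L$.* By (5.3), every cut with at least $C_1L^2$ vertices on each side has at least $L$ edges. By Lemma 2.1(i), with probability tending to 1 there is a level-$b$ cluster of size at least $C_1L^2$. By $(*)$, every level-1 cluster of size at least $C_1L^2$ contains it.

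*Case 2: $w<C_1L$.* Lemma 5.3 applies. By Lemma 5.4 we can choose $\ell\le CL$ such that two paths crossing the same arc of $\ell t$ blocks cannot be separated by fewer than $L$ edges. Note that $\ell st\le CL^2$.

Let $I_j$ be the arc of $2\ell t+1$ blocks centred at block $j$. Let $u_\beta$ be the $\mathbb P_\beta$-probability that no open path crosses $I_j$. By transitivity, $u_\beta$ does not depend on $j$.

A connected set of $k$ vertices meets at least $k/s$ blocks. If it contains $o$, it must therefore cross the first $\lfloor k/(12\ell st)\rfloor$ consecutive disjoint arcs $I_j$ on one of the two sides of $o$. Crossings of disjoint arcs are independent. Hence (5.1) gives

$$\alpha\le2(1-u_{\beta_0})^{\lfloor\alpha n/(12\ell st)\rfloor},$$

and so $u_{\beta_0}\le CL^2/n$.

If an increasing event has probability $\phi(p)$ under edge density $p$, then $\phi(p^\theta)\le\phi(p)^\theta$ for $\theta\ge1$ ([14], Theorem 2.38). Applying this to the closed edges, with $p=e^{-\beta_0J}$ and $\theta=b/\beta_0\ge1+\varepsilon$, we find that

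$$u_b\le(CL^2/n)^{1+\varepsilon}=o(1/n).$$

Thus, with probability tending to 1, every $I_j$ is crossed by a level-$b$ cluster $B_j$.

The clusters $B_j$ and $B_{j+1}$ cross a common arc of $\ell t$ blocks. By $(*)$ they lie in the same level-1 cluster, so a single level-1 cluster contains all the $B_j$. Any level-1 cluster with at least $12\ell st$ vertices crosses some $I_j$. By $(*)$ it contains $B_j$, and so it is this same cluster. This completes the proof of (G1)–(G3).

It remains to bound $\sigma^2$ above when $d$, and hence $r$, is bounded. In Case 2, closing all edges at $t$ consecutive blocks prevents a crossing, so $e^{-Dst}\le u_{\beta_0}\le CL^2/n$. Hence $w\ge c\log n$ in both cases. By (5.3), $\Phi(k)\ge c\sqrt k$ for $k\le K$.

Let $B$ be a uniformly chosen set of $K$ vertices. It misses a given set of fewer than $K$ vertices with probability at least $1/2$. Averaging Theorem 3.3 over $B$ gives

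$$\mathbb P_1(k\le|\mathcal C_x|<K)\le Ce^{-c\sqrt k}.$$

When $xy$ is closed, $\nabla_{xy}F\le|\mathcal C_x|1_{\{|\mathcal C_x|<K\}}+|\mathcal C_y|1_{\{|\mathcal C_y|<K\}}$. So each term of (2.2) is bounded, and $\sigma^2=O(n)$. $\square$

**6. Special cases.**

6.1. *Tori and Cayley graphs.* Theorem 5.5 applies to supercritical epidemics on tori of fixed dimension with arbitrary side lengths. It applies equally to Cayley graphs of arbitrary finite groups with a bounded number of generators, whether or not they are expanders. Conditions under which (5.1) can be read off from a local limit are given in [11]. The theorem also covers the $d$-dimensional hypercube with $J=R_0/d$ and fixed $R_0>1$, where (5.1) is the theorem of [1].

The order $\log^2n$ is attained on the square two-dimensional torus. There a square of side $c\log n$ contains a cluster of size of order $\log^2n$, and is cut off from its surroundings, with probability at least $n^{-1/2}$.

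Some restriction on the degree is necessary. On two complete graphs joined by a perfect matching, the two giant clusters remain distinct with probability bounded away from 0 and 1; see [12]. We have not determined the best value of $\gamma$. Nor can symmetry simply be omitted from Theorem 5.5, since a bounded-degree expander can have a second cluster of polynomial size [16].

6.2. *Multitype and two-level mixing models.* Consider the irreducible multitype Bernoulli random graph of [18], Section 7.3, with deterministic types and constant, symmetric transmission probabilities. Above threshold, (4.2) holds for $b$ near 1 and any $r\to\infty$, by Sections 3 and 4 of [18]. Also $\Phi(K)\ge cK$. Theorem 4.3 thus recovers asymptotic normality for this model, although not the explicit variance.

Adding household, workplace or spatial contacts of bounded total rate can only increase $\Phi$. For any such model, the central limit theorem therefore follows from the threshold statement (4.2) alone, with any $r=O(n^{1/20})$.
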